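\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\el}{\boldsymbol{\ell}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Positive density for sums of a square and higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the integers $c_0m_0^2+c_1m_1^{\ell_1}+\dots+c_tm_t^{\ell_t}$, where the reciprocals of all the exponents add up to $1$. For an infinite family of exponent vectors, La Bret\`eche and Tenenbaum showed that there are $\gg x/(\log\log x)^{5/2}$ such integers up to $x$. We obtain the optimal bound $\gg x$, with arbitrary positive coefficients, for all but finitely many vectors of a larger family, and also for explicit vectors such as $(2,3,7,42)$.

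\smallskip\noindent
\textbf{Keywords:} sums of powers, positive density, circle method, determinant method, Erd\H os--Hooley $\Delta$-function.

\noindent
\textbf{2020 Mathematics Subject Classification:} primary 11P05; secondary 11N25, 11P55, 11D45.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta(n)$ be the Erd\H os--Hooley function, that is, the largest number of divisors of $n$ in an interval $(u,\mathrm eu]$, and put
\[
\mathfrak S(x):=\frac1{\log x}\sum_{n\le x}\frac{\Delta(n)}n .
\]
Write $\log_2=\log\log$. By the works \cite{KT,FKT,BTnote}, we have
\begin{equation}\label{Delta}
(\log_2x)^{1.35}\ll\mathfrak S(x)\ll(\log_2x)^{5/2}.
\end{equation}
Since Hooley's paper \cite{Ho}, this mean value has governed the lower bounds in the following problem.

Let $t\ge2$ and let $\cc=(c_0,\dots,c_t)$, $\el=(\ell_0,\dots,\ell_t)$ be vectors of positive integers. We assume throughout that
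\begin{equation}\label{crit}
2=\ell_0\le\ell_1\le\dots\le\ell_t,\qquad\sum_{0\le j\le t}\frac1{\ell_j}=1,
\end{equation}
and we put $\theta_r:=\sum_{r<j\le t}1/\ell_j$. Let $r(n)$ be the number of solutions of $n=\sum_{0\le j\le t}c_jm_j^{\ell_j}$ in positive integers, and set
\[
V_0(x;\cc,\el):=|\{n\le x:r(n)\ge1\}|,\qquad V_2(x;\cc,\el):=\sum_{n\le x}r(n)^2 .
\]
One expects that $V_0(x;\cc,\el)\gg x$. Condition \eqref{crit} is critical, since a smaller sum of reciprocals forces density zero.

The vector $(2,4,4)$ was treated in \cite{Ho,Te,Ro,KT}, and $(2,3,6)$ in \cite{Ro}. The closest earlier result is due to La Bret\`eche and Tenenbaum \cite[th.~1.1]{BT}. Let $s\le t-1$ be maximal such that $\ell_{t-s+1}=\dots=\ell_t$, and suppose that $\ell_1\in\{3,4\}$ and
\begin{equation}\label{BTcond}
s\le3,\qquad \ell_t\ge26\ \text{ if }s=3,\qquad \ell_r\theta_r\le1\quad(0\le r\le t-s).
\end{equation}
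They proved that then $V_0(x;\cc,\el)\gg x/\mathfrak S(x)\gg x/(\log_2x)^{5/2}$. In view of the lower bound in \eqref{Delta}, no progress on $\mathfrak S(x)$ can turn this into a positive density statement. The recent advances in Waring's problem \cite{CD,Dav26} require much larger sums of reciprocals than \eqref{crit}.

We remove the loss entirely when the last exponent is large.

\begin{theorem}\label{main}
There are absolute constants $K$ and $L$, with $100\le K\le L$, having the following property. Suppose that $\el$ satisfies \eqref{crit}, that $\ell_t\ge L$, and that, for $1\le r<t$,
\begin{equation}\label{H}
\ell_r\theta_r\le\begin{cases}1&\text{if }\ell_r<K,\\ \sqrt{\log\ell_r}&\text{if }\ell_r\ge K.\end{cases}
\end{equation}
Then, for every $\cc$ and all large $x$, we have
\begin{equation}\label{goal}
V_0(x;\cc,\el)\gg x .
\end{equation}
\end{theorem}

By \eqref{crit} we have $t\le\ell_t/2$. Hence the condition $\ell_t\ge L$ excludes only finitely many vectors, all values of $t$ taken together. Moreover, if $\ell_t\ge L$, then \eqref{BTcond} implies \eqref{H}, because $\ell_r=\ell_t$ and $\ell_r\theta_r\le2$ for $r>t-s$. This gives the following corollary.

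\begin{corollary}
For all but finitely many of the vectors $\el$ covered by \cite[th.~1.1]{BT}, and for every $\cc$, we have $V_0(x;\cc,\el)\asymp x$.
\end{corollary}

For example, for all large $t$, the integers
\[
m_0^2+m_1^4+m_2^8+\dots+m_{t-1}^{2^t}+m_t^{2^t}
\]
have positive lower density. The restriction $s\le3$ also disappears: in any vector covered by Theorem~\ref{main}, the last exponent $\ell$ may be replaced by $s$ copies of $s\ell$, for any $s\le\sqrt{\log\ell}$.

Our constants $K$ and $L$ are effective but very large. For rapidly increasing exponents we have an explicit statement.

\begin{theorem}\label{explicit}
Suppose that $\el$ satisfies \eqref{crit}, that $\ell_t\ge26$, and that $\theta_r+2/\ell_t<1/\ell_r$ for $1\le r<t$. Then, for every $\cc$, we have $V_2(x;\cc,\el)\ll x$, and \eqref{goal} holds.
\end{theorem}

This applies to $(2,3,7,42)$, which is one of the examples listed in \cite{BT}, and to $(2,3,8,25,600)$. It also applies to $(2,3,7,43,1806)$ and to all the longer vectors obtained in this way from Sylvester's sequence.

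We do not prove \eqref{goal} for every vector satisfying \eqref{crit}. Our method needs one short variable, and so it does not cover, for instance, $(2,3,6)$, $(2,4,4)$ or $(2,4,8,8)$.

As in \cite{BT}, we start from the Cauchy--Schwarz inequality, but we make no use of the $\Delta$-function. We show by the circle method that the second moment is $O(x)$, provided that the diagonal solutions dominate a companion equation. In that equation, the square is deleted and the last power occurs three times on each side. The two extra powers destroy the inequalities \eqref{BTcond}, so the divisor bound no longer suffices. For the large exponents we use instead the determinant method and the theory of unit equations over function fields. This is in the spirit of Salberger and Wooley \cite{SW}, for equal exponents, and of Browning and Verzobio \cite{BV}, for three unlike exponents. The small exponents are then adjoined one at a time, by a variant of Davenport's method \cite{Da}, \cite[ch.~6]{Va}.

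\section{Notation}

We write $e(u):=\exp(2\pi iu)$, and $\|u\|$ for the distance from $u$ to $\mathbb Z$. The letter $p$ denotes a prime, $\eps$ is an arbitrarily small positive number, and $x$ is large. Unless otherwise stated, implied constants may depend on $\cc$, $\el$ and $\eps$.

Put $Y_j:=x^{1/\ell_j}$. A family $(\cB_j)_{1\le j\le t}$ of sets of integers, depending on $x$, is called \emph{admissible} if
\[
\cB_j\subset[1,Y_j],\quad|\cB_j|\gg Y_j\quad(1\le j<t),\qquad\cB_t=[1,Y_t]\cap\mathbb Z .
\]
For such a family we set $f_j(\alpha):=\sum_{m\in\cB_j}e(\alpha c_jm^{\ell_j})$.

A \emph{list} is a finite multiset $J$ of indices from $\{1,\dots,t\}$. Lists are written additively, and $[j]$ is the list consisting of one copy of $j$. Sums and products over $J$ are taken with multiplicity. A \emph{$J$-sum} is an expression $\sum_{j\in J}c_jm^{\ell_j}$ with a separate variable $m\in\cB_j$ for each entry of $J$. Such sums are always counted according to their variables, not their values. We put
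\[
\sigma(J):=\sum_{j\in J}\frac1{\ell_j},\qquad E(J):=\int_0^1\prod_{j\in J}|f_j(\alpha)|^2\dd\alpha .
\]
Thus $E(J)$ is the number of pairs of $J$-sums with the same value. We say that $J$ is \emph{diagonal} if $E(J)\ll x^{\sigma(J)}$. Since $E(J+[j])\ge|\cB_j|E(J)$, every sublist of a diagonal list is diagonal.

For $k\ge2$ and $0<|h|\ll x$, the equation $y^k-y'^k=h$ has $O(x^\eps)$ solutions in positive integers, because $y-y'$ divides $h$ and determines the solution. We call this the \emph{divisor bound}. It gives $E(J+[j])\ll Y_jE(J)+x^{2\sigma(J)+\eps}$. Therefore:
\begin{equation}\label{easy}
\text{if $J$ is diagonal and $\sigma(J)<1/\ell_j$, then $J+[j]$ is diagonal.}
\end{equation}

\section{Statement of results}

Both theorems of the introduction follow from the next criterion, which involves no condition on $\el$ beyond \eqref{crit}. Put
\[
J^*:=[1]+\dots+[t-1]+3[t].
\]

\begin{theorem}\label{criterion}
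Suppose that $J^*$ is diagonal for some admissible family. Then the equation
\begin{equation}\label{eq}
\sum_{0\le j\le t}c_jm_j^{\ell_j}=\sum_{0\le j\le t}c_jn_j^{\ell_j}
\end{equation}
has $O(x)$ solutions with $1\le m_0,n_0\le\sqrt x$ and $m_j,n_j\in\cB_j$ $(1\le j\le t)$. Consequently, \eqref{goal} holds.
\end{theorem}

The last assertion is immediate. There are $\gg x$ choices for $(m_0,\dots,m_t)$, and each represents an integer not exceeding $Cx$, where $C:=\sum_jc_j$. The Cauchy--Schwarz inequality then gives $V_0(Cx;\cc,\el)\gg x$.

To deduce Theorem~\ref{explicit}, take $\cB_j=[1,Y_j]\cap\mathbb Z$ for all $j$. Salberger \cite[cor.~4.6]{Sa05} proved that, for $k\ge26$, the equation $y_1^k+y_2^k+y_3^k=y_4^k+y_5^k+y_6^k$ has $O(B^3)$ solutions in positive integers not exceeding $B$. Hence $3[t]$ is diagonal. Applying \eqref{easy} with $j=t-1,\dots,1$ in turn, we find that $J^*$ is diagonal. Finally, $V_2(x;\cc,\el)$ does not exceed the number of solutions of \eqref{eq}.

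\section{Proof of Theorem \ref{criterion}}

Put
\[
P:=\sqrt x,\qquad G:=P/Y_t=Y_1\cdots Y_{t-1},\qquad g:=f_1\cdots f_{t-1}.
\]
Since $J^*$ and its sublists are diagonal, we have
\begin{equation}\label{moments}
\int_0^1|g|^2\dd\alpha\ll G,\qquad\int_0^1|g|^2|f_t|^6\dd\alpha\ll GY_t^3 .
\end{equation}
Fix a smooth function $w\ge0$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$, and let
\[
f_0(\alpha):=\sum_{m\in\mathbb Z}w(m/P)e(\alpha c_0m^2).
\]
It suffices to show that $\int_0^1|f_0gf_t|^2\dd\alpha\ll x$. Define
\[
H(\alpha):=\min_{q\ge1}\big(q+x\|q\alpha\|\big).
\]
By Dirichlet's theorem, $1\le H(\alpha)\le2P$. We need two classical estimates, in a form free of logarithms.

\begin{lemma}\label{Weyl}
There is $\delta=\delta(\ell_t)\in(0,1)$ such that, for all real $\alpha$,
\[
|f_0(\alpha)|^2\ll x/H(\alpha),\qquad|f_t(\alpha)|\ll Y_tH(\alpha)^{-\delta}.
\]
\end{lemma}

\begin{proof}
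Let $q$ attain the minimum, and write $\alpha=a/q+\beta$ with $q|\beta|=\|q\alpha\|$. Then $(a,q)=1$ and $H(\alpha)=q(1+x|\beta|)$. In particular, $1+x|\beta|\le2P/q$. By Poisson summation,
\[
f_0(\alpha)=\frac Pq\sum_{h\in\mathbb Z}\ \sum_{b\bmod q}e\Big(\frac{c_0ab^2+hb}q\Big)\int_{\mathbb R}w(u)\,e\Big(c_0\beta xu^2-\frac{hPu}q\Big)\dd u .
\]
The Gauss sums have modulus at most $\sqrt{2c_0q}$. By the second derivative test, each integral is $\ll(1+x|\beta|)^{-1/2}$. If $|h|\ge16c_0$, the derivative of the phase has modulus at least $|h|P/(2q)$ on the support of $w$. Two integrations by parts then show that the integral is
\[
\ll(|h|P/q)^{-2}\ll h^{-2}(1+x|\beta|)^{-2}.
\]
Summing over $h$ gives the first estimate.

For the second, we use Weyl's inequality in the form \cite[lemma~4.4]{GT}. It states that, if $0<\eta<1/2$ and $|\sum_{m\le N}e(\gamma m^k)|\ge\eta N$, then there is a positive integer $q\ll_k\eta^{-C}$ with $\|q\gamma\|\ll_k\eta^{-C}N^{-k}$. Here $C=C(k)>1$. If $f_t(\alpha)\ne0$, take $k=\ell_t$, $\gamma=c_t\alpha$, $N=\lfloor Y_t\rfloor$ and $\eta=|f_t(\alpha)|/(3N)$. We obtain $H(\alpha)\ll\eta^{-C}$, which is the required bound with $\delta=1/C$.
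\end{proof}

The next statement is a version of Br\"udern's pruning lemma \cite[lemma~2]{Br}. Write $\mathfrak M(Q):=\{\alpha\in[0,1):H(\alpha)\le Q\}$.

\begin{lemma}\label{pruning}
For $1\le Q\le4P$, we have
\[
\int_{\mathfrak M(Q)}|g|^2\dd\alpha\ll\frac Qx\big(QG+Q^\eps G^2\big).
\]
\end{lemma}

\begin{proof}
The function $\psi(\beta):=\max(0,2-x\|\beta\|/Q)$ has Fourier coefficients of modulus at most $4Q/x$, and $\sum_{q\le Q}\psi(q\alpha)\ge1$ on $\mathfrak M(Q)$. Therefore
\[
\int_{\mathfrak M(Q)}|g|^2\dd\alpha\le\frac{4Q}x\sum_{q\le Q}N(q),
\]
where $N(q)$ is the number of pairs of $([1]+\dots+[t-1])$-sums that are congruent modulo $q$. By \eqref{moments}, pairs with equal values contribute $O(QG)$ to $\sum_{q\le Q}N(q)$. Every other pair is counted for $O(x^\eps)$ values of $q$. As $\eps$ is arbitrary, this proves the lemma when $Q>Y_1$.

Suppose now that $q\le Q\le Y_1$. We bound $f_2,\dots,f_{t-1}$ trivially, enlarge $\cB_1$ to the whole interval, and use periodicity modulo $q$. This gives
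\begin{align*}
N(q)=\frac1q\sum_{a\bmod q}|g(a/q)|^2
&\le\frac{G^2}{Y_1^2}\,\big|\{y,y'\le Y_1:q\mid c_1(y^{\ell_1}-y'^{\ell_1})\}\big|\\
&\ll\frac{G^2}{Q^2}\,\big|\{y,y'\le Q:q\mid c_1(y^{\ell_1}-y'^{\ell_1})\}\big| .
\end{align*}
In the last set, each pair with $y\ne y'$ occurs for $O(Q^\eps)$ values of $q$. Hence $\sum_{q\le Q}N(q)\ll Q^\eps G^2$.
\end{proof}

Let $Q$ run through the powers of $2$ in $[1,4P]$, and let $I(Q)$ be the integral of $|f_0gf_t|^2$ over those $\alpha\in[0,1)$ for which $Q/2<H(\alpha)\le Q$. We apply Lemma~\ref{pruning} with $\eps=\delta$.

If $Q^{1-\delta}\le G$, the second term in Lemma~\ref{pruning} dominates. The two estimates of Lemma~\ref{Weyl} then yield
\[
I(Q)\ll\frac xQ\cdot Y_t^2Q^{-2\delta}\cdot\frac Qx\,Q^\delta G^2=xQ^{-\delta}.
\]
If $Q^{1-\delta}>G$, the first term dominates. By H\"older's inequality and \eqref{moments},
\begin{align*}
I(Q)&\ll\frac xQ\Big(\int_{\mathfrak M(Q)}|g|^2\dd\alpha\Big)^{2/3}\Big(\int_0^1|g|^2|f_t|^6\dd\alpha\Big)^{1/3}\\
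&\ll\frac xQ\Big(\frac{Q^2G}x\Big)^{2/3}(GY_t^3)^{1/3}=x\Big(\frac QP\Big)^{1/3}.
\end{align*}
Both bounds sum over $Q$ to $O(x)$. This proves Theorem~\ref{criterion}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Statements}
We must construct an admissible family for which $J^*$ is diagonal. The first proposition deals with the large exponents and fixes the constant $K$.

\begin{proposition}\label{large}
There is an absolute integer $K\ge100$ with the following property. Suppose that $\ell_\rho\ge K$ and that $\ell_r\theta_r\le\sqrt{\log\ell_r}$ for $\rho\le r\le t$. Then the list $3[\rho]+3[\rho+1]+\dots+3[t]$ is diagonal for every admissible family.
\end{proposition}

The second proposition extends \eqref{easy} slightly beyond the threshold $\sigma(J)=1/\ell_r$. The price is one more copy of a short variable in the hypothesis.

\begin{proposition}\label{step}
Let $r<t$ and $z$ be indices with $\ell_r\ge4$ and $\ell_z\ge\ell_r\ell_{r+1}$. Consider an admissible family in which every element of $\cB_r$, and no element of $\cB_{r+1}$, has a prime factor in $(Y_z^{3/5},Y_z^{4/5}]$. Let $J$ be a list containing $r+1$ and $z$, such that
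\begin{equation}\label{excess}
\sigma(J)\le\frac1{\ell_r}+\frac1{20\ell_z}.
\end{equation}
If $J+[z]$ is diagonal, then so is $J+[r]$.
\end{proposition}

\subsection{Two lemmas from the literature}
We use the determinant method in the form given by Marmon \cite[th.~1.1]{Ma}; see also Salberger \cite{Sa07}.

\begin{lemma}\label{det}
Let $W\subset\mathbb A^n_{\mathbb C}$ be an irreducible variety of dimension $m\ge1$ and degree $d$, and let $B\ge1$. The points of $W\cap\mathbb Z^n\cap[-B,B]^n$ lie on $O_{n,d,\eps}(B^{md^{-1/m}+\eps})$ hypersurfaces of degree $O_{n,d,\eps}(1)$, none of which contains $W$.
\end{lemma}

In \cite{Ma} the variety is defined over $\mathbb R$. If $W$ is not, its real points also lie on the complex conjugate variety. A single hypersurface of degree at most $d$, containing the conjugate but not $W$, then suffices.

The second lemma is a weak form of the theorem of Brownawell and Masser \cite{BM}; see also Voloch \cite{Vo}.

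\begin{lemma}\label{units}
Let $u_1,\dots,u_n$ be rational functions on a smooth irreducible projective complex curve of genus $\gamma$, whose zeros and poles all lie in a finite set $S$. Suppose that $u_1+\dots+u_n=1$ and that no non-empty subsum vanishes identically. Then
\[
\max_i\deg u_i\le\tfrac12n(n-1)(|S|+2\gamma).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{large}}
We first combine the two lemmas.

\begin{lemma}\label{few}
Let $n\ge1$, and let $k_1,\dots,k_n$ be integers not less than $(4n)^{7n}$. Let $b_1,\dots,b_n$ and $N$ be non-zero integers. Then the equation
\begin{equation}\label{inhom}
b_1y_1^{k_1}+\dots+b_ny_n^{k_n}=N
\end{equation}
has $O(B^{1/4})$ integer solutions in $[1,B]^n$ for which no non-empty subsum of the left-hand side vanishes. The implied constant depends only on $k_1,\dots,k_n$.
\end{lemma}

\begin{proof}
Let $X$ be the hypersurface \eqref{inhom}, and let $\mathcal D$ be the locus where some non-empty subsum vanishes. Note that $\mathcal D$ contains the coordinate hyperplanes. Let $W\subset X$ be irreducible, of dimension $m\ge1$ and degree $d$, with $W\not\subset\mathcal D$. We claim that $d\ge(8n^2)^n$.

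Cutting $W$ by $m-1$ generic hyperplanes, we obtain an irreducible curve of degree at most $d$ that is not contained in $\mathcal D$. The normalization of its projective closure has genus $\gamma\le d^2/2$. On it, each $y_i$ is a non-zero function with at most $d$ zeros, and all poles lie among the at most $d$ points above infinity. Hence Lemma~\ref{units} applies to $u_i:=b_iy_i^{k_i}/N$ with $|S|\le(n+1)d$. Some $y_i$ is non-constant, and for this index
\[
(4n)^{7n}\le k_i\le\deg u_i\le\tfrac12n(n-1)\big((n+1)d+d^2\big)\le n^3d^2 .
\]
Thus $d\ge(4n)^{2n}\ge(8n^2)^n$, as claimed.

It follows that $md^{-1/m}\le1/(8n)$. Apply Lemma~\ref{det} with $\eps=1/(8n)$, and then B\'ezout's theorem. The relevant points of $W$ lie on $O(B^{1/(4n)})$ irreducible subvarieties of dimension $m-1$, whose degrees are bounded in terms of $n$ and $d$. We start from the components of $X$ and iterate, discarding at each stage the subvarieties contained in $\mathcal D$. After $n-1$ stages there remain $O(B^{1/4})$ points.
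\end{proof}

For the list $J$ of Proposition~\ref{large}, the quantity $E(J)$ is at most the number of solutions of an equation
\[
\sum_ib_iy_i^{k_i}=0,\qquad1\le y_i\le x^{1/k_i}.
\]
Here the $b_i$ are non-zero integers, and each index $j\in[\rho,t]$ gives six terms with exponent $\ell_j$. For every solution, the terms can be partitioned into minimal vanishing subsums, and there are $O(1)$ partitions. It is therefore enough to treat a single block, with exponents $k:=k_1\le\dots\le k_n$, say. We must show that its equation has
\begin{equation}\label{block}
\ll x^{(1/k_1+\dots+1/k_n)/2}
\end{equation}
solutions with no vanishing non-empty proper subsum. There is no solution if $n=1$, and there are at most $x^{1/k_2}$ if $n=2$. So we may assume that $n\ge3$.

Let $y\ge K$. Applying the hypothesis to the first index $r\ge\rho$ with $\ell_r\ge y$, if there is one, we get
\begin{equation}\label{tail}
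\sum_{j\ge\rho,\ \ell_j\ge y}\frac1{\ell_j}\le\frac{2\sqrt{\log y}}y,
\qquad\text{whence}\qquad
\sum_{k_i\ge y}\frac1{k_i}\le\frac{12\sqrt{\log y}}y .
\end{equation}
Let $h$ be the largest integer in $[1,n-1]$ such that $k_h\le k\log k$. By \eqref{tail}, at most $24\sqrt{\log y}$ of the $k_i$ lie in $[y,2y]$. Hence $h\ll\sqrt{\log k}\,\log_2k$, with an absolute constant. Since $k\ge K$, a large enough absolute choice of $K$ ensures that
\begin{equation}\label{Kchoice}
(4h)^{7h}\le k,\qquad\sum_{k_i>k\log k}\frac1{k_i}\le\frac1{2k}.
\end{equation}

Put $\lambda:=\sum_{i>h}1/k_i$. There are at most $x^\lambda$ choices for $y_{h+1},\dots,y_n$, and the sum of the corresponding terms must be non-zero. For each choice, Lemma~\ref{few} leaves $O(x^{1/(4k)})$ possibilities for $y_1,\dots,y_h$. Thus \eqref{block} holds provided that
\[
\lambda+\frac1{2k}\le\sum_{i\le h}\frac1{k_i}.
\]
If $h=n-1$, this is true because $h\ge2$ and $\lambda=1/k_n\le1/k_2$. If $h<n-1$, it is true because $\lambda\le1/(2k)$ by \eqref{Kchoice}.\qed

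\subsection{Proof of Proposition \ref{step}}
Write
\[
k:=\ell_r,\quad c:=c_r,\quad Y:=Y_r,\quad Z:=Y_z,\quad T:=x^{\sigma(J)},\quad U:=Z^{1/10}.
\]
By \eqref{excess}, we have $T\le YZ^{1/20}$. We must show that the equation
\begin{equation}\label{Dav}
cy^k+\Sigma=cy'^k+\Sigma'
\end{equation}
has $O(YT)$ solutions, where $y,y'\in\cB_r$ and $\Sigma,\Sigma'$ are $J$-sums. Since $J$ is diagonal, the solutions with $y=y'$ contribute $O(YT)$.

Write $\Sigma'=\Sigma''+c_zm^{\ell_z}$, where $\Sigma''$ is a $(J-[z])$-sum and $m\in\cB_z$. Then \eqref{Dav} becomes
\[
cy^k+v=u,\qquad\text{where}\quad u:=cy'^k+\Sigma'',\quad v:=\Sigma-c_zm^{\ell_z}.
\]
Let $R(u)$ and $S(v)$ be the numbers of representations of $u$ and $v$ in these forms. The list $J-[z]$ is diagonal and $\sigma(J-[z])<1/k$, so $J-[z]+[r]$ is diagonal by \eqref{easy}. Also, $\sum_vS(v)^2=E(J+[z])$ by Parseval's formula. Hence
\begin{equation}\label{RS}
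\sum_uR(u)\le\sum_uR(u)^2\ll\frac{YT}Z,\qquad\sum_vS(v)\le\sum_vS(v)^2\ll TZ .
\end{equation}

Consider first the solutions with $y\ne y'$ and $S(v)>U$. By \eqref{RS}, there are $O(TZ/U)$ choices for $(\Sigma,m)$. There are at most $T/Z$ choices for $\Sigma''$, and then $O(x^\eps)$ for $(y,y')$ by the divisor bound. These solutions therefore contribute
\[
\ll x^\eps T^2/U\le x^\eps YTZ^{-1/20}\ll YT .
\]

It remains to bound the number $N^*$ of solutions with $S(v)\le U$. Put $S^*(v):=S(v)$ if $S(v)\le U$, and $S^*(v):=0$ otherwise. For each prime $p\in(Z^{3/5},Z^{4/5}]$, define
\[
n_p(u):=\sum_{\substack{y\le Y\\ p\mid y}}S^*(u-cy^k),\qquad
w_p(u):=\sum_{\substack{y_1,y_2\le Y,\ y_1\ne y_2\\ p\mid y_1,\ p\mid y_2}}S(u-cy_1^k)S(u-cy_2^k).
\]
Then $n_p(u)^2\le Un_p(u)+w_p(u)$, and so $n_p(u)\le U+\sqrt{w_p(u)}$. Every $y\in\cB_r$ is divisible by one of these primes. By the Cauchy--Schwarz inequality and \eqref{RS}, it follows that
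\begin{equation}\label{Nstar}
N^*\le\sum_p\sum_uR(u)n_p(u)\ll Z^{4/5}U\,\frac{YT}Z+\Big(\frac{YT}Z\Big)^{1/2}\sum_p\Big(\sum_uw_p(u)\Big)^{1/2}.
\end{equation}

In the sum $\sum_uw_p(u)$, the numbers $v_i:=u-cy_i^k$ are distinct and congruent modulo $p^k$. Given $v_1$ and $v_2$, the divisor bound leaves $O(x^\eps)$ choices for $(y_1,y_2,u)$. Thus
\[
\sum_uw_p(u)\ll x^\eps\sum_{v_1\equiv v_2\ (\mathrm{mod}\ p^k)}S(v_1)S(v_2).
\]
We claim that the sum of $S(v)$ over any residue class modulo $p^k$ is $O(TZ/p^k)$. Indeed, fix all the variables in $v$ except one variable $n\in\cB_{r+1}$. We have $p\nmid n$ by hypothesis, and $p\nmid c_{r+1}\ell_{r+1}$ since $x$ is large. By Hensel's lemma, $n$ is confined to at most $\ell_{r+1}$ classes modulo $p^k$. As $p^k\le Z^k\le Y_{r+1}$, there are $O(Y_{r+1}/p^k)$ choices for $n$, and the claim follows.

Consequently $\sum_uw_p(u)\ll x^\eps(TZ)^2p^{-k}$. Since $k\ge4$, we have $\sum_pp^{-k/2}\ll Z^{-3/5}$. Inserting these bounds into \eqref{Nstar}, we obtain
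\[
N^*\ll YTZ^{-1/10}+x^\eps YT\,(T/Y)^{1/2}Z^{-1/10}\ll x^\eps YTZ^{-3/40}\ll YT .
\]
This completes the proof of Proposition~\ref{step}.\qed

\subsection{Completion of the proof of Theorem \ref{main}}
Let $K$ be as in Proposition~\ref{large}. Define
\[
A_0:=K,\qquad A_{i+1}:=K\,(A_i!)^2\quad(i\ge0),\qquad L:=A_K+1 .
\]
Let $\el$ satisfy the hypotheses of Theorem~\ref{main}, and let $\rho$ be the least index with $\ell_\rho\ge K$. By \eqref{crit}, we have $1\le\rho\le K$. By \eqref{H}, Proposition~\ref{large} and the first inequality in \eqref{tail} are available.

\smallskip
\emph{Choice of the auxiliary indices.}
Let $0\le i\le K$, and let $j$ be the least index with $\ell_j>A_i$. By \eqref{crit}, the sum $\sum_{h\ge j}1/\ell_h$ is a positive integer multiple of $1/A_i!$. By \eqref{tail}, it is at most $2\sqrt{\log\ell_j}/\ell_j\le\ell_j^{-1/2}$. Hence $\ell_j\le(A_i!)^2$. In other words, each interval $(A_i,A_{i+1}/K]$ with $0\le i\le K$ contains an exponent. In particular, $\ell_\rho\le A_1/K$.

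For $1\le r<\rho$, choose an index $z_r$ with $A_{\rho-r}<\ell_{z_r}\le A_{\rho-r+1}/K$, and put $z_0:=t$. Then
\begin{equation}\label{lac}
\ell_{z_{r-1}}\ge K\ell_{z_r},\qquad\ell_{z_r}\ge K\ell_\rho\ge\ell_r\ell_{r+1}\qquad(1\le r<\rho).
\end{equation}
The indices $z_0,\dots,z_{\rho-1}$ are distinct and exceed $\rho$.

\smallskip
\emph{Choice of the family.}
For $1\le r<\rho$, let $\cP_r$ be the set of primes in $(Y_{z_r}^{3/5},Y_{z_r}^{4/5}]$. For all other $r$, let $\cP_r$ be empty. These sets are disjoint by \eqref{lac}. For $1\le r<\rho$, Mertens' theorem gives $\sum_{p\in\cP_r}1/p=\mu+o(1)$, where $\mu:=\log(4/3)<1/2$.

Let $\cB_j$ consist of those positive integers $m\le Y_j$ that have no prime factor in $\cP_{j-1}$ and, if $j<\rho$, have at least one in $\cP_j$. For $j<\rho$, we count the integers divisible by exactly one prime of $\cP_j$ and by none of $\cP_{j-1}$. Since $|\cP_j|=o(Y_j)$, we get
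\[
|\cB_j|\ge\sum_{p\in\cP_j}\bigg(\Big\lfloor\frac{Y_j}p\Big\rfloor-\sum_{p'\in\cP_j\cup\cP_{j-1}}\frac{Y_j}{pp'}\bigg)\ge\big(\mu-2\mu^2+o(1)\big)Y_j .
\]
Moreover, $|\cB_\rho|\ge(1-\mu+o(1))Y_\rho$, and $\cB_j=[1,Y_j]\cap\mathbb Z$ for $j>\rho$. The family is therefore admissible.

\smallskip
\emph{The induction.}
For $1\le r\le\rho$, put
\[
J_r:=[r]+[r+1]+\dots+[t-1]+3[t]+\sum_{1\le i<r}[z_i].
\]
The list $J_\rho$ involves only indices $\ge\rho$, each at most three times. It is therefore diagonal by Proposition~\ref{large}.

Let $1\le r<\rho$ and suppose that $J_{r+1}$ is diagonal. The list $J:=J_r-[r]$ contains $r+1$ and $z_r$, and $J+[z_r]=J_{r+1}$. By \eqref{lac}, and since $K\ge100$,
\[
\sigma(J)=\theta_r+\frac2{\ell_t}+\sum_{1\le i<r}\frac1{\ell_{z_i}}
\le\theta_r+\frac1{\ell_{z_r}}\Big(\frac2K+\frac1{K-1}\Big)\le\theta_r+\frac1{20\ell_{z_r}} .
\]
If $\ell_r\ge4$, then \eqref{H} gives $\theta_r\le1/\ell_r$, and Proposition~\ref{step} with $z=z_r$ shows that $J_r$ is diagonal. Otherwise, \eqref{crit} forces $r=1$, $\ell_1=3$ and $\theta_1=1/6$. Then $\sigma(J)<1/3$, and $J_1$ is diagonal by \eqref{easy}.

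By downward induction, $J_1=J^*$ is diagonal. Theorem~\ref{main} now follows from Theorem~\ref{criterion}.\qed

\end{document}
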